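\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}

\title[One Bijection for Length-Four Patterns]{One Bijection for Length-Four Pattern Avoidance in Inversion Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hong and Li determined the Wilf equivalences among length-4 patterns in inversion sequences, leaving one case open.
We give a short, self-contained proof of their theorem, in which every equivalence comes from the same operation on binary words.
Separately, we deduce the open case $3012\equiv3201$ from a theorem of Krattenthaler.
\end{abstract}
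\maketitle

\section{Introduction}\label{sec:intro}

An \emph{inversion sequence} is a sequence $e_1\cdots e_n$ of integers with $0\le e_i<i$ for each $i$.
These sequences encode permutations, and they have a theory of pattern avoidance of their own, in which patterns may repeat letters.
It began with the work of Mansour and Shattuck \cite{MS} in 2015 and of Corteel, Martinez, Savage, and Weselcouch \cite{CMSW} in 2016 on patterns of length 3.
In 2025, Testart \cite{Testart} finished the enumeration for one or two patterns of that length.
For length 4, Hong and Li \cite{HL} published the following theorem in 2022, where $\equiv$ denotes Wilf equivalence.

\begin{theorem}[Hong and Li]\label{thm:main}
The following equivalences hold for inversion sequences:
\[
\begin{gathered}
1011\equiv1101\equiv1110,\qquad 2011\equiv2101\equiv2110,\\
0212\equiv0221,\qquad 0312\equiv0321,\qquad 1012\equiv1102,\\
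2201\equiv2210,\qquad 2301\equiv2310,\qquad 3201\equiv3210.
\end{gathered}
\]
\end{theorem}

Their proof has six parts.
Four are double inductions, three of which track specially designed statistics.
The fifth is a bijection based on structural descriptions of the $3201$- and $3210$-avoiding sequences, and the sixth extends the equivalence $201\equiv210$ of \cite{CMSW}.
We replace all six with one explicit bijection, which needs no auxiliary statistics and no enumeration.
To each value $v$ we attach a binary word that detects the occurrences in which $v$ plays the letter $1$.
These words can be rearranged independently of one another, and we rotate each of them.

The proof has several predecessors.
From \cite{HL} we take the treatment of a leading zero and the idea of reducing to binary words one value at a time.
Closest to our argument is a lemma of Jel\'inek and Mansour \cite[Lemma 28 of the arXiv version]{JM08}, proved in 2008 by induction on rows.
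It says that, for fillings of a stack polyomino, the position of the $0$ in a pattern $1\cdots101\cdots1$ does not affect the number of avoiders.
Our windows are a form of the device of freezing the large entries of a sequence, which is due to Babson and West \cite{BW} and Backelin, West, and Xin \cite{BWX}, and was adapted to words in \cite{JM09}.
What we add is a direct bijection that does the work of both tools without passing to fillings, and the observation that it yields all of Theorem~\ref{thm:main}.
The proof assumes none of these results.

Hong and Li also conjectured that $3012$ belongs to the last class above.
This follows quickly from a theorem of Krattenthaler \cite{Kr}, although we have not seen the deduction in print.

\begin{theorem}\label{thm:3012}
We have $3012\equiv3210$, and hence $3012\equiv3201$.
\end{theorem}

The computer search reported in \cite{HL} rules out any further equivalence, so this completes the classification for length 4.

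Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:wilf} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:3012}, which that proof does not use, treats the pattern $3012$.

\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$.
We denote concatenation of words by juxtaposition, the empty word by $\eps$, and a string of $g$ zeros by $0^g$.
A \emph{pattern} is a word of nonnegative integers.
An \emph{occurrence} of a pattern $\pi$ in a sequence $e$ is a subsequence of $e$, not necessarily consecutive, whose entries compare to one another (by $<$, $=$, or $>$) exactly as the letters of $\pi$ do.
The sequence \emph{contains} $\pi$ if it has such an occurrence, and \emph{avoids} $\pi$ otherwise.
Every sequence contains $\eps$.

As in \cite{HL}, we use the more general sequences of Savage and Schuster \cite{SS}.

\begin{definition}
Let $S=\{s_1<\dots<s_n\}$ be a possibly empty set of positive integers.
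Then $\I_S$ is the set of integer sequences $e_1\cdots e_n$ with $0\le e_i<s_i$ for each $i$, and $\I_S(\pi)$ is the set of those that avoid $\pi$.
\end{definition}

We abbreviate $\I_{[n]}$ to $\I_n$.
Patterns $\pi$ and $\sigma$ are \emph{Wilf equivalent}, written $\pi\equiv\sigma$, when $|\I_n(\pi)|=|\I_n(\sigma)|$ for every $n\ge1$.

\section{Wilf equivalences of length-4 patterns}\label{sec:wilf}

We begin with the reduction from \cite{HL} that removes a leading zero.
Let $\pi^+$ be the pattern $\pi$ with every letter increased by one.

\begin{lemma}\label{lem:zero}
For every pattern $\pi$ and every $n\ge1$,
\[ |\I_n(0\pi^+)|=\sum_{S\subseteq[n-1]}|\I_S(\pi)|. \]
\end{lemma}
\begin{proof}
Since $e_1=0$, a sequence $e\in\I_n$ contains $0\pi^+$ exactly when its positive entries contain $\pi$.
Deleting the zeros and subtracting one from the other entries is a bijection from the sequences $e\in\I_n$ with $\{i-1\mid e_i>0\}=S$ onto $\I_S$.
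Now sum over $S$.
\end{proof}

\subsection{Windows and traces}

Fix $S=\{s_1<\dots<s_n\}$, and fix words $\alpha$ and $\beta$ whose letters are all at least $2$, with at least one of the two words empty.

\begin{definition}
For $e\in\I_S$ and $v\ge1$, the \emph{window} $W_v(e)$ is the set of $i\in[n]$ such that
\begin{enumerate}
\item[(W1)] $s_i>v$;
\item[(W2)] the entries greater than $v$ to the left of position $i$ contain $\alpha$;
\item[(W3)] the entries greater than $v$ to the right of position $i$ contain $\beta$.
\end{enumerate}
The \emph{trace} $B_v(e)$ is the binary word obtained by reading the entries in $W_v(e)$ from left to right, writing $1$ for an entry equal to $v$, writing $0$ for a smaller entry, and skipping the larger entries.
\end{definition}

Each condition selects an initial or final segment of $[n]$ and becomes more restrictive as $v$ grows.
The windows are therefore nested intervals, $W_1(e)\supseteq W_2(e)\supseteq\cdots$.
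Our first lemma about traces says that they detect patterns.

\begin{lemma}\label{lem:detect}
Let $\tau$ be a binary word with exactly one $0$ and at least one $1$, and suppose that $\alpha\tau$ does not begin with $0$.
Then $e\in\I_S$ contains $\alpha\tau\beta$ if and only if $\tau$ is a subsequence of $B_v(e)$ for some $v\ge1$.
\end{lemma}
\begin{proof}
Given an occurrence of $\alpha\tau\beta$, let $v\ge1$ be the value that plays the letter $1$.
The first entry of the occurrence is at least $v$, so (W1) holds at its position and at all later ones.
The positions playing $\tau$ also satisfy (W2) and (W3), so they spell $\tau$ in $B_v(e)$.

Conversely, a subsequence $\tau$ of $B_v(e)$ comes from an occurrence of $\tau$ in $W_v(e)$ with largest entry $v$, because $\tau$ has only one $0$.
Apply (W2) at its first position and (W3) at its last.
Since $\alpha$ or $\beta$ is empty, this extends it to an occurrence of $\alpha\tau\beta$.
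\end{proof}

The second lemma says that one trace can be rearranged without disturbing the others.
A \emph{$v$-move} on $e$ permutes the entries of $W_v(e)$ that are at most $v$ among their positions, keeping those less than $v$ in their original order.
Thus $v$-moves correspond exactly to rearrangements of the word $B_v(e)$.

\begin{lemma}\label{lem:move}
If a $v$-move turns $e\in\I_S$ into $e'$, then $e'\in\I_S$.
Moreover, $W_u(e')=W_u(e)$ for all $u$, and $B_u(e')=B_u(e)$ for all $u\ne v$.
\end{lemma}
\begin{proof}
Condition (W1) gives $e'\in\I_S$.
If $u\ge v$, no entry greater than $u$ moves, so $W_u$ is unchanged.
If $u>v$, all the entries that move are read as $0$ in $B_u$, so $B_u$ is unchanged too.

Now let $u<v$.
We may assume that $W_v(e)$ is a nonempty interval $[p,q]$.
The prefix $e_1\cdots e_{p-1}$ is untouched, and it has an occurrence of $\alpha$ in entries greater than $v$.
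Hence condition (W2) for $u$ holds in both $e$ and $e'$ at every $i\ge p$, while at $i<p$ it involves only untouched entries.
The same argument with the suffix $e_{q+1}\cdots e_n$ applies to (W3), so $W_u$ is unchanged.
Finally, $W_u$ contains $[p,q]$, the entries at most $u$ keep their order inside $[p,q]$, and nothing moves outside it.
So $B_u$ is unchanged.
\end{proof}

\subsection{Wilf equivalences by rotation}

Define the \emph{rotation} $\rho$ of binary words by
\[ \rho(X\,1\,0^g)=0^g\,1\,X,\qquad \rho(0^g)=0^g, \]
where $X$ is any binary word and $g\ge0$.
This map rearranges the letters of a word, and it is a bijection, since we can undo it by cutting at the first $1$.
For all binary words $\gamma$ and $B$,
\begin{equation}\label{eq:rotate}
\gamma1\text{ is a subsequence of }B\iff 1\gamma\text{ is a subsequence of }\rho(B).
\end{equation}
Indeed, both sides are false when $B=0^g$, and both say that $\gamma$ is a subsequence of $X$ when $B=X10^g$.

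\begin{theorem}\label{thm:rotate}
Let $S$, $\alpha$, and $\beta$ be as above.
Let $\gamma$ be a binary word with exactly one $0$, and suppose that $\alpha\gamma$ does not begin with $0$.
Then
\[ |\I_S(\alpha\,\gamma1\,\beta)|=|\I_S(\alpha\,1\gamma\,\beta)|. \]
\end{theorem}
\begin{proof}
Let $\Phi_v(e)$ be the result of the $v$-move that rearranges $B_v(e)$ into $\rho(B_v(e))$.
By Lemma~\ref{lem:move}, the map $\Phi_v\colon\I_S\to\I_S$ preserves all windows, rotates $B_v$, and preserves every other trace.
It is a bijection, since the same construction with $\rho^{-1}$ undoes it.

Choose $N\ge1$ with $S\subseteq[N]$, so that all traces $B_v$ with $v\ge N$ are empty.
The bijection $\Phi=\Phi_N\circ\dots\circ\Phi_1$ then satisfies $B_v(\Phi(e))=\rho(B_v(e))$ for every $v$.
By Lemma~\ref{lem:detect} and \eqref{eq:rotate}, $e$ contains $\alpha\,\gamma1\,\beta$ if and only if $\Phi(e)$ contains $\alpha\,1\gamma\,\beta$.
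\end{proof}

\begin{example}
Take $S=[10]$, $\alpha=2$, $\beta=\eps$, and $e=0123221021$, which avoids $2011$.
The nonempty windows are $W_1=[4,10]$ and $W_2=[5,10]$.
Their traces $101$ and $110010$ rotate to $110$ and $011100$.
The two moves are
\[ 0123221021\ \xrightarrow{\ \Phi_1\ }\ 0123221120\ \xrightarrow{\ \Phi_2\ }\ 0123122210, \]
and the result avoids $2101$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:rotate} with the following choices.
\[
\begin{array}{c|c|c|l}
\alpha&\gamma&\beta&\text{equivalence}\\ \hline
\eps&101,\ 110&\eps&1011\equiv1101\equiv1110\\
2&01,\ 10&\eps&2011\equiv2101\equiv2110\\
\eps&10&2&1012\equiv1102\\
22&0&\eps&2201\equiv2210\\
23&0&\eps&2301\equiv2310\\
32&0&\eps&3201\equiv3210\\ \hline
\eps&10&\eps&101\equiv110\\
2&0&\eps&201\equiv210
\end{array}
\]
In the first six rows, take $S=[n]$.
The last two rows hold for every $S$, so Lemma~\ref{lem:zero} turns them into $0212\equiv0221$ and $0312\equiv0321$.
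\end{proof}

\section{The pattern 3012}\label{sec:3012}

Let $h_1\le\dots\le h_m$ be positive integers, and consider the words $w_1\cdots w_m$ with $0\le w_i<h_i$ for each $i$.
Call a subsequence \emph{confined} if all its entries are less than $h_i$, where $i$ is its first position.
We use the following theorem.

\begin{theorem}[{\cite[proof of Theorem 13]{Kr}; see \cite[Theorem 7]{GKZ}}]\label{thm:kr}
Among these words, as many have no confined occurrence of $012$ as have no confined occurrence of $210$.
\end{theorem}

In \cite{GKZ} this is stated for $0$-$1$ fillings of a Ferrers shape with one $1$ in each column and prescribed positive row sums.
To obtain the form above, let $w_i$ record the row of the $1$ in the column of height $h_i$, reading the columns from shortest to tallest.
Then sum over all row sums, deleting any row whose sum is zero.
The deduction below follows the method of \cite{BW,BWX}.

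\begin{proof}[Proof of Theorem~\ref{thm:3012}]
For $e\in\I_n$, put $M_i=\max\{e_1,\dots,e_i\}$ and $D=\{i\mid e_i<M_i\}$.
Partition $\I_n$ into classes according to $(M_1,\dots,M_n)$ and $D$.
Within a class, the entries outside $D$ are fixed, and the entries $e_i$ with $i\in D$ range independently over $0\le e_i<M_i$.
The class is thus identified with the set of words above, for the weakly increasing bounds $(M_i)_{i\in D}$.

Let $\tau$ be $012$ or $210$.
Then $e$ contains $3\tau$ if and only if it has an occurrence $e_ie_je_k$ of $\tau$ whose entries are all less than $M_i$.
Since $M_i\le M_j\le M_k$, these three positions lie in $D$, so the condition says that $(e_i)_{i\in D}$ has a confined occurrence of $\tau$.
By Theorem~\ref{thm:kr}, each class has equally many sequences avoiding $3012$ and avoiding $3210$.
Hence $3012\equiv3210$, and $3210\equiv3201$ by Theorem~\ref{thm:main}.
\end{proof}

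\end{document}
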